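\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\On}{\OO^{(n)}}
\newcommand{\Oo}{\OO^{(1)}}
\newcommand{\Ot}{\OO^{(2)}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\Ct}{\C^{(2)}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\MA}{\mathrm{MA}}
\DeclareMathOperator{\pol}{Pol}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\title[Maximal clones containing the unary functions]{A finite completeness criterion for clones on the first uncountable cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that under Martin's axiom $\MA_{\aleph_1}$, a set of size $\aleph_1$ carries exactly four maximal clones containing all unary functions, and we describe them. This completes, under that axiom, Pinsker's list of the maximal clones containing all permutations of such a set. The continuum hypothesis gives $2^{2^{\aleph_1}}$ clones instead of four, and finite lists were known on uncountable regular cardinals only in the weakly compact case. We then show that four is a lower bound in ZFC and that every finite number from four onwards is consistent. Finally, we prove that a strongly inaccessible cardinal carries exactly two such clones only if it is weakly compact.
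\end{abstract}
\maketitle

\section{Completeness criteria and the results}

\subsection{Maximal clones}
Fix a set $X$ of cardinality $\kappa$. Write $\On$ for the set of maps $X^n\to X$, and let $\OO=\bigcup_{n\geq1}\On$. A set $\C\sub\OO$ is a \emph{clone} if the projections, and all composites of members of $\C$, belong to $\C$. It is \emph{maximal} if $\OO$ is the only clone properly containing it. For $T\sub\On$, the clone $\pol(T)$ consists of those $f$ for which $f(g_1,\ldots,g_l)\in T$ whenever $g_1,\ldots,g_l\in T$.

On infinite $X$, the unary functions and any one binary injection generate $\OO$ (Sierpi\'nski \cite{Sie45}). By Zorn's lemma, every proper clone above $\Oo$ therefore lies in a maximal one. A list of the maximal clones above $\Oo$ is thus a \emph{completeness criterion}: a set of operations generates $\OO$ over $\Oo$ iff no clone on the list contains it. We denote the number of maximal clones above $\Oo$ by $m(\kappa)$.

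\subsection{Clones containing the unary functions}
Heindorf \cite{Hei02} for $\kappa=\aleph_0$, and Pinsker \cite{Pin05} for all regular $\kappa$, found the maximal clones which contain the permutations of $X$ and omit some unary function. To know all maximal clones above the permutations, one still needs those above $\Oo$.

Gavrilov \cite{Gav65} proved $m(\aleph_0)=2$. Davies and Rosenberg \cite{DR85} carried one of his two clones over to uncountable sets, and Goldstern and Shelah \cite{GS02} used Ramsey theory to prove $m(\kappa)=2$ for weakly compact $\kappa$. They also showed that
\begin{equation}\label{EQ:GS}
\mathrm{Pr}_1(\kappa,\kappa,\theta,\omega)\quad\Longrightarrow\quad m(\kappa)\geq 2^{2^\theta}
\end{equation}
for regular $\kappa$ and infinite $\theta$. The hypothesis says that $\kappa$ has a strong coloring with $\theta$ colors in the sense of Definition~\ref{DEF:strong} below. It holds with $\theta=\kappa$ if $\kappa$ is the successor of an uncountable regular cardinal. By Rinot \cite{Rin14} and Todorcevic \cite{Tod87}, the same is true for every regular $\kappa>\aleph_1$ which is not weakly compact in $L$. In these cases $m(\kappa)$ has the largest possible value, $2^{2^\kappa}$. If $\kappa=\mu^+$ with $\mu$ singular, the hypothesis holds with $\theta=\cf\mu$ (Shelah \cite{She94}).

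So $\aleph_1$ is the only successor cardinal on which a finite criterion could exist. Unless $L$ has weakly compact cardinals, it is also the only regular cardinal for which these results leave $m(\kappa)$ undetermined.\footnote{The abstract of \cite{GS02} announces $m(\kappa)=2^{2^\kappa}$ for all successors of regular cardinals. At $\aleph_1$, however, the required coloring is not available in ZFC, and \cite{Pin05} accordingly quotes the result for successors of \emph{uncountable} regular cardinals. Theorem~\ref{THM:four} shows that this restriction is necessary.}

\subsection{The first uncountable cardinal}
One might expect $\aleph_1$ to behave like the other successors. It does under the continuum hypothesis, by \eqref{EQ:GS} and a construction of Galvin \cite{Gal80}. Moreover, the Ramsey theory behind the known finite lists fails at $\aleph_1$ in ZFC, by Todorcevic \cite{Tod87} and Moore \cite{Moo06}; Peng and Wu \cite{PW18} even proved $\mathrm{Pr}_1(\aleph_1,\aleph_1,\aleph_1,n)$ for every finite $n$. We show that a finite criterion is nevertheless a consequence of Martin's axiom.

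A subset of $X$ is \emph{large} if it has size $\kappa$, and \emph{small} if not. A \emph{rectangle} is a product $U\times V$ of two large sets. A set $A\sub X^2$ is \emph{thin} if every rectangle has a subrectangle disjoint from $A$, and \emph{thick} if it is not thin. A binary function is \emph{unary on} $A$ if its restriction to $A$ is a function of the first coordinate alone or of the second alone.

\begin{thm}\label{THM:four}
Assume $\MA_{\aleph_1}$ and let $|X|=\aleph_1$. There are exactly four maximal clones on $X$ which contain all unary functions. They are $\pol(T_1),\ldots,\pol(T_4)$, where a function $f\in\Ot$ belongs to
\begin{enumerate}
\item $T_1$ iff all sets $f[\{x\}\times X]$ are small or all sets $f[X\times\{y\}]$ are small;
\item $T_2$ iff every thick set has a thick subset on which $f$ is unary;
\item $T_3$ iff for every small $A\sub X$ there is a small $D\sub X$ such that $f[A\times\{y\}]\sm D$ and $f[\{y\}\times A]\sm D$ are finite for all $y\in X$;
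\item $T_4$ iff for all infinite $U,V\sub X$ of which exactly one is countable, there are $U'\sub U$ and $V'\sub V$ with $|U'|=|U|$ and $|V'|=|V|$ such that $f$ is unary on $U'\times V'$.
\end{enumerate}
\end{thm}

The first of these clones is that of Davies and Rosenberg. Adding the clones from \cite[Theorem 1]{Pin05}, we obtain the following.

\begin{cor}
Assume $\MA_{\aleph_1}$ and let $|X|=\aleph_1$. Only countably many maximal clones on $X$ contain all permutations. They are the four clones above and the clones $\pol(M)$, where $M$ is the monoid of unary functions $f$ defined by one of these conditions:
\begin{enumerate}
\item all but countably many fibers of $f$ are countable;
\item all fibers of $f$ are countable;
\item $X\sm f[X]$ is countable;
\item $X\sm f[X]$ is countable or $f$ is constant;
\item $|X\sm f[X\sm A]|\geq\lambda$ whenever $|A|=\lambda$, for a fixed cardinal $1\leq\lambda\leq\aleph_1$.
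\end{enumerate}
\end{cor}

Our second result determines which finite values $m(\aleph_1)$ can take. No large cardinals are involved.

\begin{thm}\label{THM:spectrum}
ZFC proves $m(\aleph_1)\geq4$. If ZFC is consistent, then it is consistent with $m(\aleph_1)=n$ for each integer $n\geq4$, and also with $m(\aleph_1)=2^{2^{\aleph_1}}$.
\end{thm}

\subsection{Other cardinals}
The definitions of $T_1,T_2,T_3$ make sense on every regular uncountable cardinal, and they yield a converse to the theorem of Goldstern and Shelah. This is part (1) of the next theorem. Part (2) is included to complete the picture, without a claim of priority; for background on singular cardinals see the survey \cite{GP08}.

\begin{thm}\label{THM:other}
Let $\kappa$ be an uncountable cardinal.
\begin{enumerate}
\item If $\kappa$ is a successor, or is regular and carries a $\kappa$-Aronszajn tree, then $m(\kappa)\geq3$.
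\item If $\kappa$ is a singular strong limit, then $m(\kappa)=1$.
\end{enumerate}
\end{thm}

A strongly inaccessible cardinal is weakly compact iff it carries no Aronszajn tree. With the results quoted above, this gives:

\begin{cor}
An uncountable strong limit cardinal $\kappa$ is weakly compact iff $m(\kappa)=2$. If $V=L$, then $m(\kappa)$ equals $1$ for singular $\kappa$, equals $2$ for $\aleph_0$ and weakly compact $\kappa$, and equals $2^{2^\kappa}$ for all other infinite $\kappa$.
\end{cor}

We leave open whether $m(\aleph_1)$ can be infinite and less than $2^{2^{\aleph_1}}$.

\subsection{Notation}
We identify $X$ with $\kappa$, and we fix a bijection $p:X^2\to X$. The letter $\C$ always denotes a clone containing $\Oo$, and $\Ct=\C\cap\Ot$. Thus $\C=\OO$ iff $p\in\C$. We say that $\C$ \emph{realizes} a function $Y\to X$, where $Y\sub X^n$, if some member of $\C$ extends it. If $\C$ realizes an injection on $Y$, then it realizes every function $Y\to X$, since we can compose with unary functions.

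Set $\nabla=\{(x,y):x\leq y\}$. Let $\chi$ be the function which is $0$ on $\nabla$ and $1$ elsewhere. The \emph{switch} $s$ is given by $s(0,x,y)=x$ and $s(z,x,y)=y$ for $z\neq0$. When $\kappa=\omega_1$, we fix distinct $\tau_y\in2^\omega$ for $y\in X$, and we code finite binary sequences by natural numbers without further mention. For forcing and $\Delta$-systems we refer to \cite{Kun80}.

\section{The proof of Theorem \ref{THM:four}}

Theorem~\ref{THM:four} is the case of one color in Proposition~\ref{PROP:main}, which will also give the finite values in Theorem~\ref{THM:spectrum}. In Sections \ref{SEC:clones} and \ref{SEC:joins} we show in ZFC that our clones are proper and that any two of them generate $\OO$. After that we take one function from outside each clone and assemble a binary injection. Functions outside $T_3$ and $T_4$ give an injection on $\omega\times X$ (Proposition~\ref{PROP:strip}). A function outside $T_2$ then gives a map $X^2\to\omega$ whose value, together with the larger argument, leaves only finitely many possibilities for the smaller one (Proposition~\ref{PROP:finiteToOne}). A function outside $T_1$ lets us put the pieces together (Proposition~\ref{PROP:assemble}).

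\subsection{The clones}\label{SEC:clones}

A \emph{trace} of $f\in\On$ is a binary function $f(w_1,\ldots,w_n)$ in which each $w_j\in\Ot$ is essentially unary, that is, unary on $X^2$. A trace of a binary $f$ is essentially unary, or has the form $f(u(x),v(y))$ or $f(u(y),v(x))$ with $u,v\in\Oo$.

For $I\sub\{1,\ldots,n\}$ with complement $I'$, view $f$ as a function on $X^I\times X^{I'}$. Fix surjections $u:X\to X^I$ and $v:X\to X^{I'}$, and let $f_I(x,y)=f(u(x),v(y))$. Then $f_I$ is a trace of $f$, and every trace of $f$ is a trace of one of the finitely many $f_I$.

\begin{defn}
A set $T\subsetneq\Ot$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $T$ contains the essentially unary binary functions and all traces of its members;
\item[(A2)] every $f\in\OO$ whose traces all lie in $T$ belongs to $\pol(T)$.
\end{itemize}
\end{defn}

\begin{lem}\label{LEM:admissible}
If $T$ is admissible, then $\pol(T)$ is a proper clone containing $\Oo\cup T$. Moreover, $\C\sub\pol(T)$ iff $\Ct\sub T$.
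\end{lem}
\begin{proof}
By (A1) and (A2), $\Oo\cup T\sub\pol(T)$. Every binary member of $\pol(T)$ is in $T$, because $T$ contains the two projections. Finally, if $\Ct\sub T$, then the traces of any $f\in\C$ lie in $T$, and (A2) applies.
\end{proof}

For the rest of Sections \ref{SEC:clones} and \ref{SEC:joins}, let $\kappa$ be regular and uncountable. Statements about $T_4$ refer to $\kappa=\omega_1$.

\begin{lem}\label{LEM:T134}
$T_1$, $T_3$ and $T_4$ are admissible.
\end{lem}
\begin{proof}
None of these sets contains $p$. Each contains the essentially unary functions and is closed under exchanging the variables. Closure under $f\mapsto f(u(x),v(y))$ is immediate for $T_1$ and $T_3$. For $T_4$, first shrink $U$ and $V$, keeping their sizes, so that each of $u\rest U$ and $v\rest V$ is constant or injective. If one is constant we are done, and otherwise we apply the definition to $u[U]$ and $v[V]$. This proves (A1).

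For (A2), let $T$ be the set in question. Suppose that all traces of $f\in\On$ are in $T$, and let $h=f(g_1,\ldots,g_n)$ with $g_j\in T$.

For $T_1$ we argue as in \cite[Section 3]{GS02}. Let $I$ be the set of $j$ such that $g_j[\{x\}\times X]$ is small for all $x$. For $j\in I'$, all sets $g_j[X\times\{y\}]$ are small. Since $f_I\in T_1$, either all sets $f[\{a\}\times X^{I'}]$ or all sets $f[X^I\times\{b\}]$ are small. In the first case each $h[\{x\}\times X]$ lies in a small union of small sets. In the second case each $h[X\times\{y\}]$ does. So $h\in T_1$.

For $T_3$, let $A$ be small. Choose a small $D$ such that $E_y=\bigcup_jg_j[A\times\{y\}]\sm D$ is finite for every $y$. Since $f_I\in T_3$, there is a small $D_I$ such that $f[D^I\times\{b\}]\sm D_I$ is finite for all $b\in X^{I'}$. Now
\[
h[A\times\{y\}]\sub\bigcup_I f[D^I\times E_y^{I'}],
\]
and the right side has only finitely many points outside $\bigcup_ID_I$. The sets $h[\{y\}\times A]$ are treated in the same way.

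For $T_4$, shrink the given product $U\times V$ successively, keeping the sizes of its sides, until every $g_j$ is unary on it. There $h$ agrees with a trace of $f$, so one more shrinking makes $h$ unary.
\end{proof}

We treat $T_2$ in greater generality, attaching a version of it to each color of a strong coloring.

\begin{defn}\label{DEF:strong}
A family $(a_\xi)$ of finite subsets of $X$, indexed by a large set, is \emph{dispersed} if each point belongs to $a_\xi$ for only a small set of $\xi$. A symmetric map $c:X^2\to\theta$ is a \emph{strong coloring} if for every dispersed family $(a_\xi)$ and every $i<\theta$ there are $\xi\neq\eta$ with $c[a_\xi\times a_\eta]\sub\{i\}$.
\end{defn}

The termwise union of two dispersed families is dispersed. By regularity, every dispersed family has a large pairwise disjoint subfamily, so our definition agrees with the usual one. For $\theta=1$ the constant map is a strong coloring.

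\begin{defn}
Fix a strong coloring $c$ and a color $i$. An \emph{$i$-cell over} a rectangle $U\times V$ is a set
\[
\{(x,y)\in U\times V: c[a_x\times b_y]\sub\{i\}\},
\]
where $(a_x)_{x\in U}$ and $(b_y)_{y\in V}$ are dispersed. A set $A\sub X^2$ is \emph{$i$-dense} in a rectangle if it meets every $i$-cell over every subrectangle. It is \emph{$i$-thick} if it is $i$-dense in some rectangle, and \emph{$i$-thin} otherwise. Let $T_2^i$ be the set of $f\in\Ot$ such that every $i$-thick set has an $i$-thick subset on which $f$ is unary.
\end{defn}

For the constant coloring, the cells are the rectangles and $T_2^0=T_2$.

\begin{lem}\label{LEM:thin}
\begin{enumerate}
\item The $i$-thin sets form an ideal, and every $i$-cell is $i$-thick.
\item If $N$ is $i$-thin, then so are its transpose and $\{(x,y):(u(x),v(y))\in N\}$, for all partial injections $u,v$ from $X$ to $X$.
\item The following are $i$-thin: the set $\{(x,y):c(x,y)\neq i\}$, the sets $D\times X$ with $D$ small, and the graphs of partial functions.
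\end{enumerate}
\end{lem}
\begin{proof}
(1) Cells are nonempty. Indeed, enumerate $U$ and $V$ injectively as $(x_\xi)$ and $(y_\xi)$, and apply Definition~\ref{DEF:strong} to $(a_{x_\xi}\cup b_{y_\xi})$; the resulting pair $(x_\xi,y_\eta)$ is in the cell. A cell restricted to a subrectangle is a cell. The intersection of two cells over one rectangle contains a third, given by the termwise unions of the families. So a cell is $i$-dense in its rectangle. Also, given two $i$-thin sets and a rectangle, we find a cell avoiding both by passing to a subrectangle twice.

(2) The claim about transposes holds since $c$ is symmetric. Let $N'$ be the other set, and let $U\times V$ be a rectangle. If $U\sm\dom u$ or $V\sm\dom v$ is large, then some subrectangle misses $N'$. Otherwise we may assume $U\sub\dom u$ and $V\sub\dom v$. Some cell over a subrectangle of $u[U]\times v[V]$ misses $N$. Its preimage misses $N'$ and is a cell, given by the reindexed families $(a_{u(x)})$ and $(b_{v(y)})$.

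(3) For the first set use $a_x=\{x\}$ and $b_y=\{y\}$. For the second, remove $D$ from $U$. For the graph of $u$, split $V$ into two large parts. One of them, say $V'$, misses $u[U']$ for some large $U'\sub U$, and then $U'\times V'$ misses the graph.
\end{proof}

\begin{lem}\label{LEM:T2}
$T_2^i$ is admissible. It contains every binary function which has finite range or is constant outside an $i$-thin set.
\end{lem}
\begin{proof}
The second statement follows from Lemma~\ref{LEM:thin}(1). A set on which $p$ is unary is the graph of a partial function or the transpose of one. Since $X^2$ is $i$-thick, $p\notin T_2^i$.

In (A1), only $g(x,y)=f(u(x),v(y))$ with $f\in T_2^i$ needs an argument. Let $A$ be $i$-thick. Choose a rectangle $U\times V$ in which $A$ is $i$-dense and for which each of $u\rest U$ and $v\rest V$ is constant or injective. The set $A'=A\cap(U\times V)$ is $i$-thick. If one of the restrictions is constant, then $g$ is unary on $A'$. Otherwise $(x,y)\mapsto(u(x),v(y))$ is a bijection of $U\times V$ onto $u[U]\times v[V]$, and by Lemma~\ref{LEM:thin}(2) it preserves $i$-thickness of subsets in both directions. The image of $A'$ has an $i$-thick subset on which $f$ is unary, and $g$ is unary on its preimage.

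For (A2), let $g_1,\ldots,g_n\in T_2^i$. Any $i$-thick set has an $i$-thick subset on which all $g_j$ are unary. There $f(g_1,\ldots,g_n)$ agrees with a trace of $f$, and so it is unary on a further $i$-thick subset.
\end{proof}

\subsection{Any two of the clones generate all functions}\label{SEC:joins}

\begin{lem}\label{LEM:half}
Let $T$ be one of $T_2^i,T_3,T_4$. Then $s,\chi\in\pol(T)$. Consequently, if $\C\supseteq\pol(T)$ realizes an injection on $\nabla$, then $\C=\OO$. In particular, $\pol(T)\cup\pol(T_1)$ generates $\OO$.
\end{lem}
\begin{proof}
Consider a trace $s(w_1,w_2,w_3)$. It agrees at each point with $w_2$ or $w_3$, so it is in $T_3$. Given infinite $U$ and $V$, we can shrink one of them, keeping its size, so that $w_1$ is always or never $0$ on $U\times V$. The trace is then unary on $U\times V$. So it is in $T_4$ and in $T_2^i$, and (A2) gives $s\in\pol(T)$. The function $\chi$ is in $T_2^i\cap T_3$ because its range is finite. It is in $T_4$ because countable subsets of $\omega_1$ are bounded.

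If $\C$ realizes an injection on $\nabla$, then it has members $g$ and $g'$ which agree with $p$ on $\nabla$ and on its transpose, respectively. Then $p=s(\chi,g,g')\in\C$. Finally, the function equal to $p$ on $\nabla$ and to $0$ elsewhere is in $T_1$.
\end{proof}

\begin{prop}\label{PROP:joins}
Let $\kappa=\omega_1$, and let $c$ be a strong coloring with $k$ colors, $1\leq k<\omega$. Then any two of the $k+3$ proper clones
\begin{equation}\label{EQ:list}
\pol(T_1),\qquad\pol(T_2^i)\quad(i<k),\qquad\pol(T_3),\qquad\pol(T_4)
\end{equation}
together generate $\OO$.
\end{prop}
\begin{proof}
Lemma~\ref{LEM:half} covers the pairs involving $T_1$. Let $p_i$ be $0$ where $c=i$ and equal to $p$ elsewhere. Let $z_i$ be $0$ where $c=i$ and $1$ elsewhere. Both functions are in $T_2^i$, and $p=s(z_i,p_j,p_i)$ for $j\neq i$. This covers the pairs $T_2^i,T_2^j$.

The usual construction of an Aronszajn tree \cite[Chapter II, \S5]{Kun80} provides injections $\rho_y:y+1\to\omega$ such that $\{\rho_y\rest\delta:\delta\leq y<\omega_1\}$ is countable for every $\delta<\omega_1$. Put $\rho(x,y)=\rho_y(x)$ on $\nabla$ and $\rho=0$ elsewhere. Its range is countable, so $\rho\in T_3$. Also $\rho\in T_4$. For if $U$ is countable and $V$ uncountable, then $\rho_y\rest U$ is the same for uncountably many $y\in V$ above $U$. If instead $V$ is countable, then $\rho$ vanishes on $U\times V$ once countably many points are removed from $U$.

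If $q$ is injective on $\omega\times X$, then $q(\rho(x,y),y)$ is injective on $\nabla$. By Lemma~\ref{LEM:half}, it therefore suffices to generate such a $q$ from each remaining pair. The set $T_2^i$ contains one, namely the function equal to $p$ on $\omega\times X$ and to $0$ elsewhere.

This leaves the pair $T_3,T_4$. Let $h(n,y)=\tau_y\rest n$ for $n<\omega$. Let $q'(t,y)=p(t,y)$ if $t\in\omega$ codes an initial segment of $\tau_y$. Let both functions be $0$ at all other points. Then $q'(h(n,y),y)$ is injective on $\omega\times X$, and $h\in T_3$ since its range is countable.

We check that $q'\in T_4$. Given $U$ and $V$, we are done if $U\sm\omega$ has the size of $U$. So assume that $U$ is an infinite set of finite binary sequences and that $V$ is uncountable. By K\"onig's lemma there is $\tau\in2^\omega$ such that each $\tau\rest l$ has infinitely many extensions in $U$. For some $l$, the set $V'=\{y\in V:\tau_y\rest l\neq\tau\rest l\}$ is uncountable. Then $q'$ vanishes on $\{t\in U:t\supseteq\tau\rest l\}\times V'$.
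\end{proof}

\subsection{Martin's axiom relative to a coloring}

From here to the end of Section~\ref{SEC:spectrum}, let $X=\omega_1$.

\begin{defn}
Let $c$ be a strong coloring with $k$ colors, $1\leq k<\omega$. A poset $Q$ is \emph{$c$-ccc} if for every sequence $(q_\xi)_{\xi<\omega_1}$ in $Q$, every dispersed family $(d_\xi)_{\xi<\omega_1}$ and every $i<k$, there are $\xi\neq\eta$ such that $q_\xi,q_\eta$ are compatible and $c[d_\xi\times d_\eta]\sub\{i\}$. The axiom $\MA(c)$ states that for every $c$-ccc poset of size at most $\aleph_1$ and any $\aleph_1$ dense subsets, some filter meets all of these subsets.
\end{defn}

A $c$-ccc poset is ccc, so $\MA_{\aleph_1}$ implies $\MA(c)$ for the constant coloring. A poset is \emph{Knaster} if every $\omega_1$-sequence of conditions has an uncountable pairwise compatible subsequence. Since $c$ is strong, Knaster posets are $c$-ccc. In the rest of this section we fix $c$ and $k$ as above and assume $\MA(c)$.

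\subsection{An injection on $\omega\times X$}

\begin{lem}\label{LEM:notT3}
If $\Ct\nsubseteq T_3$, then there are $f\in\Ct$, a countable set $A$, and points $x_{\alpha,n}\in A$ and $y_\alpha\in X$, for $\alpha<\omega_1$ and $n<\omega$, such that the values $f(x_{\alpha,n},y_\alpha)$ are pairwise distinct.
\end{lem}
\begin{proof}
Let $f\in\Ct\sm T_3$, with witness $A$. After exchanging the variables if necessary, for every countable $D$ there is $y$ with $f[A\times\{y\}]\sm D$ infinite. Choose $y_\alpha$ and the $x_{\alpha,n}$ by recursion on $\alpha$, taking for $D$ the set of values obtained at earlier stages.
\end{proof}

\begin{lem}\label{LEM:notT4}
If $\Ct\nsubseteq T_4$, then there are $g\in\Ct$, a countable set $U$ and points $z_\alpha$ $(\alpha<\omega_1)$ with the following property. For all finite $F,E\sub\omega_1$ there is $x\in U$ such that the values $g(x,z_\alpha)$, $\alpha\in F$, are pairwise distinct and lie outside $E$.
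\end{lem}
\begin{proof}
After exchanging the variables if necessary, we have $g\in\Ct$, a countably infinite $U$ and an uncountable $V$ such that $g$ is unary on no $U'\times V'\sub U\times V$ with $U'$ infinite and $V'$ uncountable. Fix a nonprincipal ultrafilter $\mathcal U$ on $U$.

Given an $\omega_1$-sequence of members of $\mathcal U$, some infinite set is contained in uncountably many of its terms. Indeed, the usual $\sigma$-centered poset of size $\aleph_1$ gives an infinite set almost contained in all terms, and the finite exceptional set is the same uncountably often.

Consider the maps $g_y:x\mapsto g(x,y)$ on $U$, for $y\in V$. If uncountably many of them were constant modulo $\mathcal U$, the preceding paragraph would give a product $U'\times V'$ as above on which $g$ depends only on $y$. If uncountably many were equal modulo $\mathcal U$ to one fixed map, it would give one on which $g$ depends only on $x$. So we can choose $z_\alpha\in V$ such that the maps $g_{z_\alpha}$ are nonconstant and pairwise different modulo $\mathcal U$. For any finite $F$ and $E$, the set of suitable $x$ then belongs to $\mathcal U$.
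\end{proof}

The two functions are linked by a variant of almost disjoint coding \cite{MS70}.

\begin{prop}\label{PROP:strip}
If $\Ct\nsubseteq T_3$ and $\Ct\nsubseteq T_4$, then $\C$ realizes every function $\omega\times X\to X$.
\end{prop}
\begin{proof}
Take the objects given by Lemmas \ref{LEM:notT3} and \ref{LEM:notT4}. A condition is a triple $(\sigma,\varphi,F)$, where $\sigma$ is a finite sequence in $U$, $\varphi$ is a finite partial map from $X$ to $A$, and $F\sub\omega_1$ is finite. The condition $(\sigma',\varphi',F')$ extends $(\sigma,\varphi,F)$ if $\sigma'\supseteq\sigma$, $\varphi'\supseteq\varphi$, $F'\supseteq F$, and
\[
\varphi'(g(\sigma'(n),z_\alpha))=x_{\alpha,n}\qquad\text{for all }\alpha\in F\text{ and }n\in\dom\sigma'\sm\dom\sigma.
\]
Two conditions with the same $\sigma$ and with compatible maps $\varphi$ are compatible. Since $U$ and $A$ are countable, the $\Delta$-system lemma shows that the poset is Knaster.

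Any $\alpha$ can be added to $F$. We can also lengthen $\sigma$: append the point $x$ which Lemma~\ref{LEM:notT4} gives for $F$ and $E=\dom\varphi$, and define $\varphi$ as required at the distinct new points $g(x,z_\alpha)$, $\alpha\in F$. A filter meeting the corresponding $\aleph_1$ dense sets yields a map $\sigma:\omega\to U$, a map $\varphi$ which we extend to all of $X$, and numbers $n_\alpha$ such that
\[
\varphi(g(\sigma(n),z_\alpha))=x_{\alpha,n}\qquad\text{for all }\alpha<\omega_1\text{ and }n\geq n_\alpha.
\]
On some uncountable set $W$ the numbers $n_\alpha$ have a constant value $l$. The function
\[
(n,\alpha)\mapsto f\bigl(\varphi(g(\sigma(n+l),z_\alpha)),y_\alpha\bigr)
\]
is composed of $f$, $g$ and unary functions, and it is injective on $\omega\times W$. Substituting a bijection $X\to W$ for $\alpha$, we see that $\C$ realizes an injection on $\omega\times X$.
\end{proof}

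\subsection{A function which is finite-to-one below the diagonal}

\begin{prop}\label{PROP:finiteToOne}
Suppose that $\C$ realizes every function $\omega\times X\to X$ and that $\Ct\nsubseteq T_2^i$ for every $i<k$. Then $\C$ contains a symmetric function $e:X^2\to\omega$ such that
\begin{equation}\label{EQ:e}
\{x<y:e(x,y)\leq n\}\text{ is finite for all }y\in X\text{ and }n<\omega.
\end{equation}
\end{prop}
\begin{proof}
For each $i<k$, choose $f_i\in\Ct$ and an $i$-thick set $A_i$ such that $f_i$ is unary on no $i$-thick subset of $A_i$. The set $A_i$ is $i$-dense in some rectangle $U\times V$. Pulling $f_i$ and $A_i$ back along bijections $X\to U$ and $X\to V$, we may assume that $A_i$ meets every $i$-cell. Write $a\otimes b=(a\times b)\cup(b\times a)$.

The set $A_i$ need not contain a rectangle, or even the part of one on one side of the diagonal. The first claim is our substitute for a Ramsey theorem. It adapts the familiar argument by which $\MA_{\aleph_1}$ excludes strong colorings with two colors; compare \cite{Gal80}.

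\medskip\noindent
\textbf{Claim 1.} There are pairwise disjoint nonempty finite sets $a_\xi$ $(\xi<\omega_1)$, all of the same size, such that for all $i<k$ and $\xi\neq\eta$,
\[
c[a_\xi\times a_\eta]\sub\{i\}\quad\Longrightarrow\quad A_i\cap(a_\xi\otimes a_\eta)\neq\emptyset.
\]

Fix $i$. Let $P$ consist of the finite sets $t\sub X$ containing no distinct $x,y$ with $(x,y)\in A_i$ and $c(x,y)=i$, ordered by reverse inclusion. Suppose that $P$ is $c$-ccc. Since $P$ is ccc and contains all singletons, some $t_0\in P$ forces the union of the generic filter to be uncountable. Applying $\MA(c)$ below $t_0$, we obtain an uncountable set whose finite subsets all lie in $P$. Split it into disjoint uncountable sets $U$ and $V$. The $i$-cell $\{(x,y)\in U\times V:c(x,y)=i\}$ then misses $A_i$, a contradiction.

So there are $t_\xi\in P$, a dispersed family $(d_\xi)$ and a color $j$ such that $t_\xi\cup t_\eta\notin P$ whenever $\xi\neq\eta$ and $c[d_\xi\times d_\eta]\sub\{j\}$. We may assume that the $t_\xi$ form a $\Delta$-system with root $r$. The sets $a^i_\xi=(t_\xi\sm r)\cup d_\xi$ form a dispersed family. Suppose $\xi\neq\eta$ and $c[a^i_\xi\times a^i_\eta]\sub\{j\}$. A pair $(x,y)$ witnessing $t_\xi\cup t_\eta\notin P$ lies neither in $t_\xi^2$ nor in $t_\eta^2$. It therefore belongs to $A_i\cap(a^i_\xi\otimes a^i_\eta)$, and it has color $i$. Such $\xi,\eta$ exist because $c$ is strong, so $j=i$.

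Thus $(a^i_\xi)$ satisfies the implication for the color $i$. The dispersed family $a_\xi=\bigcup_{i<k}a^i_\xi$ satisfies it for all colors. Pass to an uncountable pairwise disjoint subfamily of sets of one size, and reindex. This size is not $0$, by the implication itself. Claim 1 is proved.

\medskip
Define the nonempty finite sets
\[
R(\xi,\eta)=R(\eta,\xi)=\bigcup_{i<k}f_i[a_\xi\otimes a_\eta].
\]

\noindent
\textbf{Claim 2.} For $\gamma<\omega_1$, let $b_\gamma$ be pairwise disjoint finite subsets of $\omega_1$, let $E_\gamma\sub X$ be finite, and let $(d_\gamma)$ be dispersed. For each $i<k$ there are $\gamma\neq\delta$ such that $c[d_\gamma\times d_\delta]\sub\{i\}$ and
\[
R(\xi,\eta)\nsubseteq E_\gamma\cup E_\delta\qquad\text{for all }\xi\in b_\gamma\text{ and }\eta\in b_\delta.
\]

The sets $Z_\gamma=\bigcup_{\xi\in b_\gamma}a_\xi$ are pairwise disjoint. We may assume that $|Z_\gamma|$ and $|E_\gamma|$ do not depend on $\gamma$. Put $E(x)=E_\gamma$ for $x\in Z_\gamma$, and $E(x)=\emptyset$ if $x$ lies in no $Z_\gamma$. Consider
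\[
N=\{(x,y)\in A_i:f_i(x,y)\in E(x)\cup E(y)\}.
\]
Divide $N$ according to the position of $f_i(x,y)$ in the increasing enumeration of $E(x)$ or of $E(y)$. This gives finitely many subsets of $A_i$ on each of which $f_i$ is unary. Hence $N$ is $i$-thin. For each $l$, the map sending $\gamma$ to the $l$-th element of $Z_\gamma$ is injective. So by Lemma~\ref{LEM:thin}, the set
\[
N^*=\{(\gamma,\delta):\gamma=\delta\text{ or }N\cap(Z_\gamma\otimes Z_\delta)\neq\emptyset\}
\]
is $i$-thin too. We can therefore pick $(\gamma,\delta)\notin N^*$ in the $i$-cell
\[
\{(\gamma,\delta):c[(Z_\gamma\cup d_\gamma)\times(Z_\delta\cup d_\delta)]\sub\{i\}\}.
\]
Let $\xi\in b_\gamma$ and $\eta\in b_\delta$. By Claim 1 there is $(x,y)\in A_i\cap(a_\xi\otimes a_\eta)$. This pair is not in $N$, so $f_i(x,y)\in R(\xi,\eta)\sm(E_\gamma\cup E_\delta)$. Claim 2 is proved.

\medskip
We now look for $\varphi:X\to\omega$ such that $\max\varphi[R(\xi,\eta)]$ satisfies \eqref{EQ:e} on an uncountable set. Let $Q$ consist of the triples $(b,\varphi,n)$, where $b\sub\omega_1$ is finite, $\varphi$ is a finite partial map from $X$ to $\omega$, and $n<\omega$. The condition $(b',\varphi',n')$ extends $(b,\varphi,n)$ if $b'\supseteq b$, $\varphi'\supseteq\varphi$, $n'\geq n$, and
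\begin{quote}
whenever $\xi\in b'\sm b$, $\eta\in b$ and $\xi<\eta$, the map $\varphi'$ takes a value $\geq n$ at some point of $R(\xi,\eta)$.
\end{quote}
This relation is transitive.

To see that $Q$ is $c$-ccc, let conditions $q_\gamma$, a dispersed family $(d_\gamma)$ and a color $i$ be given. By the $\Delta$-system lemma we may assume $q_\gamma=(r\cup b_\gamma,\varphi_\gamma,n)$, where the $\varphi_\gamma$ are pairwise compatible and the $b_\gamma$ are pairwise disjoint. Discarding countably many indices, we may also assume that each $b_\gamma$ lies above $r$. Apply Claim 2 with $E_\gamma=\dom\varphi_\gamma$ to obtain $\gamma\neq\delta$. Extend $\varphi_\gamma\cup\varphi_\delta$ to a map $\varphi$ by assigning the value $n$ to all points of
\[
\bigcup\{R(\xi,\eta):\xi\in b_\gamma,\ \eta\in b_\delta\}\sm(E_\gamma\cup E_\delta).
\]
Then $\varphi$ takes the value $n$ on each of these sets $R(\xi,\eta)$. No element of $b_\gamma\cup b_\delta$ is below an element of $r$, so $(r\cup b_\gamma\cup b_\delta,\varphi,n)$ extends both $q_\gamma$ and $q_\delta$. As $c[d_\gamma\times d_\delta]\sub\{i\}$, the poset is $c$-ccc.

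Any condition can be extended by increasing $n$, or by adding to $b$ any ordinal above $b$. So there is a filter $G$ in which $n$ is unbounded and whose first coordinates have uncountable union $W$. Let $\varphi:X\to\omega$ extend all second coordinates in $G$, and put
\[
e_0(\xi,\eta)=\max\varphi[R(\xi,\eta)].
\]
Given $\eta\in W$ and $l<\omega$, choose $(b,\psi,n)\in G$ with $\eta\in b$ and $n>l$. If $\xi\in W\sm b$ and $\xi<\eta$, then some extension of this condition in $G$ has $\xi$ in its first coordinate, so $e_0(\xi,\eta)\geq n$. Thus $\{\xi\in W:\xi<\eta,\ e_0(\xi,\eta)\leq l\}$ is contained in the finite set $b$.

Since the $a_\xi$ have a fixed size, $e_0$ is the maximum of finitely many functions of the forms $\varphi(f_i(u(\xi),v(\eta)))$ and $\varphi(f_i(u(\eta),v(\xi)))$ with $u,v\in\Oo$. The clone $\C$ realizes the maximum function on $\omega\times\omega$, so $e_0\in\C$. Let $w$ be the increasing enumeration of $W$. Then $e(x,y)=e_0(w(x),w(y))$ is as required.
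\end{proof}

\subsection{The end of the proof}

The next proposition does not use $\MA(c)$. Its first step is close to the gluing argument of \cite{DR85}.

\begin{prop}\label{PROP:assemble}
Suppose that $\C$ realizes every function $\omega\times X\to X$ and contains a symmetric $e:X^2\to\omega$ satisfying \eqref{EQ:e}. If $\Ct\nsubseteq T_1$, then $\C=\OO$.
\end{prop}
\begin{proof}
\textbf{Step 1.} $\C$ contains the switch $s$.

There are $f\in\Ct$ and $a,b\in X$ such that $f[\{a\}\times X]$ and $f[X\times\{b\}]$ are large. Choose $u,v\in\Oo$ such that $x\mapsto f(u(x),b)$ and $y\mapsto f(a,v(y))$ are injections with disjoint ranges, and let $w\in\Oo$ be a left inverse of both. By assumption there are $u',v'\in\Ct$ with
\[
u'(0,x)=u(x),\quad u'(1,x)=a,\quad v'(0,y)=b,\quad v'(1,y)=v(y).
\]
Then $w(f(u'(z,x),v'(z,y)))=s(z,x,y)$ for $z\in\{0,1\}$. Substituting $\min(z,1)$ for $z$ gives $s$.

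\smallskip\noindent
\textbf{Step 2.} $\C$ contains the function $\varepsilon$ which is $0$ on the diagonal and $1$ elsewhere.

Let $u(\alpha)=2\cdot\alpha$ and $v(\alpha)=2\cdot\alpha+1$. On some uncountable set $W$, the value $e(u(\alpha),v(\alpha))$ is a constant $n_0$. Join distinct $\alpha,\beta\in W$ by an edge if $e(u(\alpha),v(\beta))=n_0$ or $e(u(\beta),v(\alpha))=n_0$. If $\alpha<\beta$, then $u(\alpha)<v(\beta)$ and $v(\alpha)<u(\beta)$. By \eqref{EQ:e} and symmetry, each vertex thus has finitely many smaller neighbors. By recursion the graph can be properly colored with countably many colors, so it has an uncountable independent set $W'$. For a bijection $w:X\to W'$, we have $e(u(w(x)),v(w(y)))=n_0$ iff $x=y$. Hence $\varepsilon\in\C$.

\smallskip\noindent
\textbf{Step 3.} $\C$ contains $p$.

The sets $F(n,y)=\{x\leq y:e(x,y)\leq n\}$ are finite. Choose $l(n,y)<\omega$ such that the sequences $\tau_x\rest l(n,y)$, for $x\in F(n,y)$, are pairwise distinct. Let $j(x,y)$ be a natural number coding the pair
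\[
\bigl(e(x,y),\ \tau_x\rest l(e(x,y),y)\bigr).
\]
The function $j$ is composed of $e$, the functions $l$ and $(n,x)\mapsto\tau_x\rest n$ on $\omega\times X$, and a pairing function on $\omega\times\omega$. So $j\in\C$.

If $x\leq y$, then $j(x,y)$ and $y$ determine $x$. Hence there is $d:\omega\times X\to X$ with $d(j(x,y),y)=x$ on $\nabla$. Both $d$ and $(n,y)\mapsto p(d(n,y),y)$ are functions on $\omega\times X$. Therefore $\C$ contains
\[
h(x,y)=d(j(x,y),y)\qquad\text{and}\qquad g(x,y)=p(h(x,y),y).
\]
As $g$ is injective on $\nabla$, there is also $g'\in\C$ with $g'(x,y)=p(x,y)$ for $y\leq x$. If $h(x,y)=x$, then $g(x,y)=p(x,y)$. If not, then $y<x$ and $g'(x,y)=p(x,y)$. Consequently
\[
p(x,y)=s\bigl(\varepsilon(h(x,y),x),\ g(x,y),\ g'(x,y)\bigr),
\]
and $p\in\C$.
\end{proof}

\begin{prop}\label{PROP:main}
Let $c$ be a strong coloring of $\omega_1$ with $k$ colors, $1\leq k<\omega$, and assume $\MA(c)$. Then the maximal clones on $\omega_1$ containing $\Oo$ are exactly those in \eqref{EQ:list}, and $m(\aleph_1)=k+3$.
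\end{prop}
\begin{proof}
Suppose that $\C$ is contained in none of these clones. By Lemmas \ref{LEM:admissible}, \ref{LEM:T134} and \ref{LEM:T2}, $\Ct$ is contained in none of $T_1,T_2^i,T_3,T_4$. Propositions \ref{PROP:strip}, \ref{PROP:finiteToOne} and \ref{PROP:assemble}, applied in this order, give $\C=\OO$. So every proper clone above $\Oo$ lies in one of the listed clones. By Proposition~\ref{PROP:joins} these are proper and pairwise incomparable. They are therefore distinct and are precisely the maximal ones.
\end{proof}

Taking for $c$ the constant coloring, we obtain Theorem~\ref{THM:four}.

\section{The proof of Theorem \ref{THM:spectrum}}\label{SEC:spectrum}

We first deal with the least and the greatest value of $m(\aleph_1)$. For the remaining values it suffices, by Proposition~\ref{PROP:main}, to force $\MA(c)$ while keeping $c$ strong.

\subsection{The extreme values}
Apply Proposition~\ref{PROP:joins} to the constant coloring. Each of the four clones lies in a maximal clone, and no proper clone contains two of them. Hence $m(\aleph_1)\geq4$ in ZFC.

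The next lemma is Galvin's construction \cite{Gal80}. We recall the proof to show that it allows any number of colors up to $\aleph_1$. With $\theta=\aleph_1$ and \eqref{EQ:GS}, it gives $m(\aleph_1)=2^{2^{\aleph_1}}$ under the continuum hypothesis.

\begin{lem}\label{LEM:CH}
If $2^{\aleph_0}=\aleph_1$ and $1\leq\theta\leq\aleph_1$, then $\omega_1$ has a strong coloring with $\theta$ colors.
\end{lem}
\begin{proof}
Let $(\mathcal A_\xi)_{\xi<\omega_1}$ list all countably infinite families of pairwise disjoint nonempty finite subsets of $\omega_1$. A \emph{task} is a triple $(\xi,i,b)$, where $i<\theta$, the set $b\sub\omega_1$ is finite and nonempty, and $\xi$, $i$ and all points of $\bigcup\mathcal A_\xi$ are below $\min b$. We arrange that for each task, infinitely many $a\in\mathcal A_\xi$ satisfy $c[a\times b]=\{i\}$. This suffices, since an uncountable family of pairwise disjoint nonempty finite sets includes some $\mathcal A_\xi$ and has members $b$ with $\min b$ arbitrarily high.

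Define $c(\alpha,\beta)=c(\beta,\alpha)$, for $\alpha\leq\beta$, by recursion on $\beta$. There are only countably many tasks with $\max b=\beta$. For each of them, infinitely many $a\in\mathcal A_\xi$ satisfy $c[a\times(b\sm\{\beta\})]\sub\{i\}$, by induction. Go through these tasks in $\omega$ steps, visiting each infinitely often. At each visit choose such an $a$ disjoint from the sets chosen at earlier visits, and give $a\times\{\beta\}$ the color $i$. Give the remaining pairs $(\alpha,\beta)$ the color $0$.
\end{proof}

\subsection{The finite values}
Iterating only posets which preserve a given combinatorial object is a standard device; compare \cite{AS81}. Let $c$ be a strong coloring with finitely many colors.

\begin{lem}\label{LEM:iteration}
A $c$-ccc poset forces that $c$ is strong. A finite support iteration of posets which are forced to be $c$-ccc is $c$-ccc.
\end{lem}
\begin{proof}
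Let $P$ be $c$-ccc, let $i$ be a color, and let $q\in P$ force that $(\dot d_\xi)_{\xi<\omega_1}$ is dispersed. Choose extensions $q_\xi$ of $q$ forcing $\dot d_\xi=d_\xi$. By the ccc, for each $x$ there is $\delta<\omega_1$ such that $q$ forces $x\notin\dot d_\xi$ for all $\xi>\delta$. So $(d_\xi)$ is dispersed. Take $\xi\neq\eta$ with $q_\xi,q_\eta$ compatible and $c[d_\xi\times d_\eta]\sub\{i\}$. A common extension forces $c[\dot d_\xi\times\dot d_\eta]\sub\{i\}$. This proves the first statement.

We prove the second by induction on the length of the iteration $(P_\alpha,\dot Q_\alpha)$. The trivial poset is $c$-ccc since $c$ is strong. Fix a dispersed family $(d_\xi)$ and a color $i$.

At a successor step, let $(q_\xi,\dot t_\xi)\in P_\alpha*\dot Q_\alpha$ for $\xi<\omega_1$. Since $P_\alpha$ is ccc, some condition forces that $W=\{\xi:q_\xi\in\dot G\}$ is uncountable. Below it, as $\dot Q_\alpha$ is forced to be $c$-ccc, we find $\xi\neq\eta$ with $c[d_\xi\times d_\eta]\sub\{i\}$ and a condition forcing that $\xi,\eta\in W$ and that $\dot t_\xi,\dot t_\eta$ are compatible. Then $(q_\xi,\dot t_\xi)$ and $(q_\eta,\dot t_\eta)$ are compatible.

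At a limit step, let $q_\xi\in P_\delta$. We may assume that the supports form a $\Delta$-system whose root is contained in some $\alpha<\delta$. By induction there are $\xi\neq\eta$ with $c[d_\xi\times d_\eta]\sub\{i\}$ such that $q_\xi\rest\alpha$ and $q_\eta\rest\alpha$ are compatible. The supports are disjoint outside $\alpha$, so $q_\xi$ and $q_\eta$ are compatible.
\end{proof}

\begin{prop}
Assume GCH and let $1\leq k<\omega$. Some ccc extension has a strong coloring $c$ with $k$ colors for which $\MA(c)$ holds.
\end{prop}
\begin{proof}
Take $c$ from Lemma~\ref{LEM:CH}. Form a finite support iteration of length $\omega_2$, with the usual bookkeeping for Martin's axiom \cite[Chapter VIII, \S6]{Kun80}. Every poset on a subset of $\omega_1$ which appears in an intermediate model is thereby considered at cofinally many stages. At each stage, force with the poset under consideration if it is $c$-ccc there, and with the trivial poset otherwise. By Lemma~\ref{LEM:iteration} and induction, all initial segments and the whole iteration are $c$-ccc, and $c$ stays strong.

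In the final model, let $Q$ be a $c$-ccc poset on a subset of $\omega_1$, and let $\aleph_1$ dense subsets be given. All these objects belong to an intermediate model, and $Q$ is considered at a later stage. It is $c$-ccc at that stage, since a counterexample would remain one in the final model. So the filter added at that stage meets the given dense sets.
\end{proof}

By Proposition~\ref{PROP:main}, this extension satisfies $m(\aleph_1)=k+3$. The proof of Theorem~\ref{THM:spectrum} is complete.

\section{The proof of Theorem \ref{THM:other}}

The two parts of the theorem follow from Propositions \ref{PROP:three} and \ref{PROP:singular}, respectively.

\subsection{Base sets of regular cardinality}

\begin{prop}\label{PROP:three}
Let $\kappa$ be regular and uncountable. If $\kappa$ is a successor or carries a $\kappa$-Aronszajn tree, then any two of the proper clones $\pol(T_1)$, $\pol(T_2)$, $\pol(T_3)$ generate $\OO$.
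\end{prop}
\begin{proof}
By Lemma~\ref{LEM:half}, it is enough to generate an injection on $\nabla$ from $T_2\cup T_3$. For this we find $h\in T_3$ and a thin set $S$ such that $(x,y)\mapsto(h(x,y),y)$ maps $\nabla$ injectively into $S$. The function $q$ equal to $p$ on $S$ and to $0$ elsewhere is then in $T_2$, and $q(h(x,y),y)$ is injective on $\nabla$. In both cases we let $h$ be $0$ outside $\nabla$.

If $\kappa=\mu^+$, let $h(\cdot,y)$ map $y+1$ injectively into $\mu$, and let $S=\mu\times X$.

Now let $(X,\preceq)$ be a tree of height $\kappa$ with small levels and no cofinal branch. Choose a node $t_y$ on each level $y$. For $x\leq y$, let $h(x,y)$ be the node on level $x$ which is $\preceq t_y$. For small $A$, both $h[A\times X]$ and $h[X\times A]$ are small, so $h\in T_3$. It remains to see that $S=\{(t,y):t\preceq t_y\}$ is thin.

Let $U\times V$ be a rectangle. For a node $a$, put $U_a=\{t\in U:a\preceq t\}$ and $V_a=\{y\in V:a\preceq t_y\}$. The sets $B=\{a:U_a\text{ is large}\}$ and $B'=\{a:V_a\text{ is large}\}$ are downward closed, and by regularity they meet every level. As $B$ is not a cofinal branch, it has two nodes on some level. So there are distinct $a\in B$ and $b\in B'$ on one level. The rectangle $U_a\times V_b$ misses $S$.
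\end{proof}

\subsection{Base sets of singular strong limit cardinality}
A \emph{$\lambda$-square} is a product of two sets of size $\lambda$. We need a standard canonization fact.

\begin{lem}\label{LEM:canonical}
Let $\lambda$ be infinite and $\nu=\lambda^+$. Every function $f$ on a $(2^\nu)^+$-square is unary or injective on some $\lambda$-square inside it.
\end{lem}
\begin{proof}
Restrict $f$ to $U\times V$ with $|U|=\nu$ and $|V|=(2^\nu)^+$. By the $\Delta$-system lemma, we can shrink $V$, keeping its size, so that the sets $f[U\times\{y\}]$ form a $\Delta$-system with root $D$. By counting, we can further arrange that the kernel of $f(\cdot,y)$, the set $U_0=\{x\in U:f(x,y)\in D\}$ and the map $f(\cdot,y)\rest U_0$ do not depend on $y$. If $|U_0|=\nu$, we are done, since $f$ depends only on $x$ on $U_0\times V$. Otherwise some $U'\sub U\sm U_0$ of size $\nu$ lies within one class of the kernel or meets each class at most once. Accordingly, $f$ depends only on $y$ on $U'\times V$ or is injective there.
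\end{proof}

\begin{prop}\label{PROP:singular}
Let $\kappa$ be a singular strong limit. Let $T_0$ be the set of $f\in\Ot$ for which there is $\lambda<\kappa$ such that $f$ is injective on no $\lambda$-square. Then $\pol(T_0)$ is the largest proper clone containing $\Oo$.
\end{prop}
\begin{proof}
Clearly $p\notin T_0$, and $T_0$ contains the essentially unary functions. An infinite $\lambda$ witnessing $f\in T_0$ also works for all traces of $f$, so (A1) holds. For (A2), suppose that all traces of $f\in\On$ are in $T_0$, and let $g_1,\ldots,g_n\in T_0$. Take an infinite $\lambda<\kappa$ which works for all $g_j$ and all $f_I$, and hence for all traces of $f$. Applying Lemma~\ref{LEM:canonical} $n$ times, we find $\lambda'<\kappa$ such that each $\lambda'$-square contains a $\lambda$-square on which every $g_j$ is unary or injective. By the choice of $\lambda$, they are all unary there. So on this $\lambda$-square $f(g_1,\ldots,g_n)$ agrees with a trace of $f$ and is not injective. Thus $T_0$ is admissible.

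By Lemma~\ref{LEM:admissible}, it remains to show that $\C=\OO$ if there is $f\in\Ct\sm T_0$. Let $\mu=\cf\kappa$. Choose cardinals $\kappa_j$ $(j<\mu)$ cofinal in $\kappa$ with $\kappa_j>\mu+\sum_{l<j}\kappa_l$, and $\kappa_j$-squares $U_j\times V_j$ on which $f$ is injective. Removing fewer than $\kappa_j$ points from each $U_j$, we make the images of these squares pairwise disjoint. Fix injections $u_j:\kappa_j\to U_j$ and $v_j:\kappa_j\to V_j$. Then
\[
H(j,x,y)=f(u_j(x),v_j(y))
\]
is injective on $\{(j,x,y):j<\mu,\ x,y<\kappa_j\}$. Let $\ell(x)$ be the least $j$ with $x<\kappa_j$.

Since $f$ is injective on a $\mu$-square, $\C$ realizes every function on $\mu\times\mu$, including $(j,x)\mapsto u_j(x)$. Hence it realizes the injection $H(\ell(y),x,y)$ on $\mu\times X$, and therefore every function on $\mu\times X$. It follows that $\C$ realizes $H$. So $\C$ contains the binary injection $H(\max(\ell(x),\ell(y)),x,y)$.
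\end{proof}

\end{document}
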